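\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rec}[lem]{Recollection}
\newtheorem{df}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{cons}[lem]{Construction}
\newtheorem{nota}[lem]{Notation}
\newtheorem{quest}[lem]{Question}

\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}
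\newcommand{\Epi}{\operatorname{Epi}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\hsupp}{\operatorname{hsupp}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Loc}[1]{\mathrm{Loc}_{\otimes}\langle #1\rangle}

\title[The telescope conjecture for multiplicative and abelian families]{The telescope conjecture for multiplicative and abelian families of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\D(\U)$ be the derived category of global representations of a family $\U$ of finite groups over a field of characteristic zero. When $\U$ is closed under subgroups, quotients and finite products, we prove that $\D(\U)$ satisfies the telescope conjecture if and only if $\U$ consists of abelian groups and has bounded exponent at each prime. In particular, the conjecture fails for the family of all finite groups and for rational global spectra. This answers a question of Xu. We also decide the conjecture for every quotient-closed family of abelian groups, classify the smashing ideals of such a family whenever it holds, and prove it for every quotient-closed family of bounded rank.
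\end{abstract}

\maketitle

\section{\bf Introduction}

A compactly generated tensor triangulated category satisfies the telescope conjecture if each of its smashing ideals is generated by compact objects. This is true for the derived category of a commutative noetherian ring \cite{Nee92} and for rational $G$-spectra \cite{BHS23}. It is false for some non-noetherian rings \cite{Kel94} and for spectra \cite{BHLS23}. In all these categories the compact objects are rigid.

Global representations provide natural examples without rigidity. Let $\U$ be a \emph{family}, by which we mean a nonempty class of finite groups closed under quotients, regarded as a category whose morphisms are the conjugacy classes of surjections. For a field $k$ of characteristic zero, put
\[
\A(\U)=\mathrm{Fun}(\U^{op},\mathrm{Mod}\,k),\qquad \D(\U)=\D(\A(\U)).
\]
The abelian category was studied by Pol and Strickland \cite{PS22}, and the derived category and its Balmer spectrum by Barrero, Barthel, Pol, Strickland and Williamson \cite{BBP+25a,BBP+25b}. Xu \cite{Xu26} classified the localizing ideals of $\D(\U)$, and deduced the telescope conjecture, for essentially finite $\U$ and for three infinite families. These are the family $\mathfrak{C}^{\mathrm{pr}}$ of groups of prime order or order one, the family $\mathfrak{C}_p$ of cyclic $p$-groups, and the family $E_p$ of elementary abelian $p$-groups. Xu asked whether the conjecture holds for every global family, and more generally for every widely closed $\U$ with compact unit \cite[Introduction and Question 5.7]{Xu26}.

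The answer is no, and for two large classes of families we determine exactly when the conjecture holds. A family is \emph{multiplicative global} if it is also closed under subgroups and finite products.

\begin{thm}\label{thmA}
Let $\U$ be a multiplicative global family. Then $\D(\U)$ satisfies the telescope conjecture if and only if all groups in $\U$ are abelian and, for every prime $p$, the $p$-groups in $\U$ have bounded exponent.
\end{thm}

For abelian groups no closure property beyond quotients is needed.

\begin{thm}\label{thmB}
Let $\U$ be a family of abelian groups. The telescope conjecture fails for $\D(\U)$ if and only if there is a prime $p$ such that $C_{p^m}\times C_p^{\,r}\in\U$ for all $m,r\geq0$.
\end{thm}

Thus the conjecture already fails for the products of a group in $\mathfrak{C}_p$ with a group in $E_p$. It also fails for abelian $p$-groups, although there $\A(\U)$ is locally noetherian \cite{PS22}. In the cases of Theorem \ref{thmB} where it holds, Theorem \ref{thm:tame} classifies the smashing ideals by certain closed subsets of an explicit profinite space. Every counterexample must involve groups with arbitrarily many generators.

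\begin{thm}\label{thmC}
If there is an $r$ such that every group in the family $\U$ can be generated by $r$ elements, then $\D(\U)$ satisfies the telescope conjecture.
\end{thm}

For $\U$ closed under subgroups and $k=\mathbb{Q}$, the category $\D(\U)$ is tensor equivalent to that of rational $\U$-global spectra \cite[Theorem D]{BBP+25b}; this refines work of Schwede \cite{Sch18} and Wimmer. Theorem \ref{thmA} therefore has the following consequence.

\begin{cor}
The telescope conjecture fails for rational global spectra with respect to the family of all finite groups.
\end{cor}

The counterexamples have two ingredients. The first is that a perfect complex which is acyclic at a sufficiently large group is also acyclic at many of its quotients (Lemma \ref{lem:box}). This is a relative form of the nonvanishing results \cite[Theorem 7.7]{BBP+25a} and \cite[Lemma 6.3]{Xu26}. The second is a supply of smashing ideals whose generators are not compact. For abelian groups and for non-nilpotent groups these come from towers of groups in which each term singles out one normal subgroup with quotient the previous term. For nonabelian $p$-groups we use a descent argument instead. The positive results rest on Krause's description of smashing subcategories by maps between compact objects \cite{Kra00}, and do not require a classification of all localizing ideals.

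\textbf{Conventions}: Complexes are graded homologically, homomorphisms of profinite groups are continuous, and $\N=\{0,1,\dots\}$. We use the telescope conjecture in the form of \cite[Definition 2.14]{Xu26}. A different version for non-rigid categories, with dualizable generators, is studied in \cite{Lia26}.

\section{\bf Preliminaries}

We fix notation, give a criterion for a smashing ideal to be compactly generated, and prove the nonvanishing lemma behind all the counterexamples.

\subsection{Global representations}

\begin{rec}
The objects $e_G=k[\U(-,G)]$ are projective generators of $\A(\U)$. The direct summand $e_{G,k}$ of $e_G$ has as a basis at $H$ the normal subgroups $N$ with $H/N\cong G$. The tensor product is pointwise, with unit $\one=e_1$. The category $\D(\U)$ is compactly generated. Its compact objects are the perfect complexes, and they are closed under tensor products \cite[Theorem 7.3]{BBP+25a}, \cite[Propositions 2.2 and 2.4]{BBP+25b}. Hence the internal hom $\iHom(C,-)$ preserves coproducts for compact $C$. A perfect complex is \emph{generated in order $\leq c$} if its terms are summands of finite sums of objects $e_G$ with $|G|\leq c$.

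We write $\hsupp(X)=\{G\mid X(G)\not\simeq0\}$ and say that $X$ is \emph{supported on} $A$ if $\hsupp(X)\subseteq A$. For a subfamily $i\colon\V\to\U$, restriction $i^*$ has extension by zero $i_*$ as right adjoint, and $i_*$ identifies $\D(\V)$ with the complexes supported on $\V$.

Let $\up G$ be the set of groups in $\U$ that surject onto $G$. If $A$ is the intersection of an upwards closed set and a downwards closed set, $\chi_A$ denotes the functor with value $k$ on $A$, value $0$ elsewhere, and identity transition maps within $A$. Put $w_G=\one/\chi_{\up G}$. The augmentation $e_{G,k}\to\one$ defines a Koszul complex
\begin{equation}\label{eq:kos}
\cdots\to\Lambda^2e_{G,k}\to e_{G,k}\to\one,
\end{equation}
which is a resolution of $w_G$. Its truncation $\Kos_s(G)$ at $\Lambda^s$ is compact, since $\Lambda^ie_{G,k}$ is a summand of $e_G^{\otimes i}$. The value of $\Kos_s(G)$ at $H$ is $k$ if $H\notin\up G$, and is acyclic if $1\leq\dim e_{G,k}(H)\leq s$.
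\end{rec}

\begin{cons}\label{cons:stalk}
A profinite group $M$ is \emph{pro-$\U$} if its finite quotients lie in $\U$. As in \cite{BBP+25b}, put $X(M)=\operatorname{colim}_NX(M/N)$, where $N$ runs over the open normal subgroups. This is an exact tensor functor that preserves coproducts, and $e_G(M)$ has as a basis the conjugacy classes of surjections $M\to G$. A class of complexes \emph{vanishes at $M$} if $X(M)\simeq0$ for all its members.

If $K$ is a locally finite group of automorphisms of $M$, then taking coinvariants $X\mapsto X(M)_K$ is exact, and a nonzero $K$-invariant homology class stays nonzero in the coinvariants. Both facts follow by averaging over finite subgroups of $K$.
\end{cons}

\begin{df}
A set of groups is \emph{constructible} if it lies in the Boolean algebra generated by the sets $\up G$. It is \emph{negligible} for a localizing ideal $\cL$ if every complex supported on it lies in $\cL$.
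\end{df}

When $\chi_A$ is defined, a complex $X$ supported on $A$ is isomorphic to $X\otimes\chi_A$. So $A$ is negligible if and only if $\chi_A\in\cL$.

\begin{lem}\label{lem:negl}
Let $\cL$ be a localizing ideal.
\begin{enumerate}
\item A finite union of negligible constructible sets is negligible.
\item If $\V$ is a subfamily and $e_G\otimes\chi_\V\in\cL$, then $\up G\cap\V$ is negligible.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The sets lie in a Boolean algebra generated by finitely many $\up G_i$. Tensoring the sequences $0\to\chi_{\up G_i}\to\one\to w_{G_i}\to0$ gives a finite filtration of $\one$ with quotients $\chi_B$, where $B$ runs over the atoms. If $X$ is supported on the union, each $X\otimes\chi_B$ is supported on one of the given sets.

(2) By \eqref{eq:kos} we have $\chi_{\up G}\in\Loc{e_G}$. Now tensor with $\chi_\V$.
\end{proof}

\subsection{Smashing ideals}

\begin{rec}\label{rec:krause}
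A localizing ideal $\cL$ is \emph{smashing} if the quotient functor has a right adjoint and $\cL^\perp$ is closed under coproducts. The right adjoint always exists when $\cL$ is generated by a set. For smashing $\cL$, the colocalization $\Gamma\colon\D(\U)\to\cL$ preserves coproducts, and $\cL$ is generated by the objects $\Gamma e_G$. Ideals generated by compact objects are smashing.

Let $\mathfrak{I}(\cL)$ be the class of maps between compact objects that factor through an object of $\cL$. We use the following result of Krause \cite[Theorem A]{Kra00}. \emph{If $\cL$ is smashing, then $X\in\cL$ if and only if every map $C\to X$ with $C$ compact factors through a map $C\to C'$ in $\mathfrak{I}(\cL)$.}
\end{rec}

\begin{lem}\label{lem:push}
Let $\Theta\colon\D(\U)\to\D(\V)$ be an exact functor that preserves coproducts and compact objects. If $\cL$ is smashing, then so is $\Loc{\Theta\cL}$.
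\end{lem}
\begin{proof}
The right adjoint $\Theta^R$ preserves coproducts. An object $Y$ lies in $\Loc{\Theta\cL}^\perp$ if and only if $\Theta^R\iHom(C,Y)\in\cL^\perp$ for all compact $C$. This condition is stable under coproducts.
\end{proof}

The next lemma is a variant of the splitting in \cite[Lemma 7.10]{BBP+25a}.

\begin{lem}\label{lem:split}
Let $\cL$ be a localizing ideal, let $\V$ be a subfamily, and let $\zeta\in C(G)$ be a $0$-cycle of a complex $C$ such that $\zeta\colon e_G\to C$ factors through an object of $\cL$. Suppose that there are chain maps $\lambda_\pi\colon C(H)\to k$, for $H\in\V$ and $\pi\in\U(H,G)$, which are natural in $(H,\pi)$ and satisfy $\lambda_\pi(\pi^*\zeta)=1$. Then $\up G\cap\V$ is negligible.
\end{lem}
\begin{proof}
Put $E=e_G\otimes\chi_\V$. The map $E\to E\otimes C$ given by $[\pi]\mapsto[\pi]\otimes\pi^*\zeta$ factors through $1\otimes\zeta$, hence through an object of $\cL$. It has the retraction $[\pi]\otimes y\mapsto\lambda_\pi(y)[\pi]$. So $E\in\cL$, and Lemma \ref{lem:negl}(2) applies.
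\end{proof}

\begin{prop}\label{prop:recog}
Let $\cL'\subseteq\cL$ be smashing ideals. Suppose that for every $X\in\cL$ and every $\xi\in H_0(X)(G)$, the subobject of $H_0(X)$ generated by $\xi$ is supported on a constructible set that is negligible for $\cL'$. Then $\cL'=\cL$.
\end{prop}
\begin{proof}
Let $X\in\cL$. By Lemma \ref{lem:negl}(1), the finitely generated subobjects of $H_i(X)$ lie in $\cL'$. Hence so does their filtered colimit $H_i(X)$. It follows that $\tau_{\leq b}X=\operatorname{hocolim}_{a\to-\infty}\tau_{\geq a}\tau_{\leq b}X$ lies in $\cL'$ for every $b$. A compact object $C'$ has bounded homology, so any map $X\to C'$ factors through some $\tau_{\leq b}X$. Thus $\mathfrak{I}(\cL)\subseteq\mathfrak{I}(\cL')$, and Krause's theorem gives $\cL\subseteq\cL'$.
\end{proof}

\subsection{Values of perfect complexes}

\begin{lem}\label{lem:box}
Let $X$ be a perfect complex generated in order $\leq c$. Let $N_0\leq N$ be closed normal subgroups of a pro-$\U$ group $M$, and suppose that $X(M/N_0)\not\simeq0$. Then there is a closed normal subgroup $N'$ of $M$, of index at most $c$ in $N$, with the following property.

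Let $\rho\colon M\to\bar M=M/N'$ be the projection, and let $L_1,\dots,L_s$ be the minimal normal subgroups of $\bar M$ contained in $N/N'$. Suppose given surjections $\rho_S\colon M\to\bar M$ for $S\subseteq\{1,\dots,s\}$, with $\rho_\emptyset=\rho$, such that
\begin{enumerate}
\item[(a)] $\rho_S$ and $\rho_{S\cup\{i\}}$ agree modulo $L_i$;
\item[(b)] $\rho_S(N')\neq1$ for $S\neq\emptyset$.
\end{enumerate}
Then $X(M/N_1)\not\simeq0$ for every closed normal subgroup $N_1\leq\bigcap_S\ker\rho_S$.
\end{lem}
\begin{proof}
Below, $N'$, $N''$ and $N'''$ denote open subgroups of $N$ that are normal in $M$. Each $X(M/N'')$ is a subcomplex of $X(M)$. Put
\[
F_t=\sum_{[N:N'']\leq t}X(M/N''),\qquad
X_{N''}=X(M/N'')\Big/\sum_{N'''\supsetneq N''}X(M/N''').
\]
Then $F_c=X(M)$ and $F_t/F_{t-1}=\bigoplus_{[N:N'']=t}X_{N''}$. For $e_G$ this follows by sorting the basis elements $\pi$ according to $N\cap\ker\pi$, and it passes to sums and summands. The complex $X(M/N_0)$ has a similar filtration, with only the $N''\supseteq N_0$ occurring. So some $X_{N'}$ is not acyclic. Choose such an $N'$ of maximal index $t$. Then $H_*(F_t)\cong H_*(X(M))$.

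Let $y\in X(\bar M)$ represent a nonzero homology class of $X_{N'}$. Then $dy=\sum_iy_i$ with $y_i\in X(\bar M/L_i)$. Put
\[
\tilde y=\sum_S(-1)^{|S|}\rho_S^*y\in X(M/N_1).
\]
By (a), the alternating sum $\sum_S(-1)^{|S|}\rho_S^*$ kills each $y_i$, so $\tilde y$ is a cycle. Also by (a), $\rho_S(N)\subseteq\rho(N)$. So $N\cap\ker\rho_S$ has index at most $t$ in $N$, and by (b) it differs from $N'$ when $S\neq\emptyset$. Hence $\tilde y\in F_t$, and its component in $X_{N'}$ is the class of $y$. Therefore $\tilde y$ is nonzero in $H_*(X(M))$, and so also in $H_*(X(M/N_1))$.
\end{proof}

\begin{cor}\label{cor:pgroup}
Let $X$ be a perfect complex generated in order $\leq c$, and let $M$ be a pro-$\U$ pro-$p$ group with $\dim\Hom(M,\F_p)\geq2c$. If $X(M)\simeq0$, then $X(H)\simeq0$ for every finite quotient $H$ of $M$.
\end{cor}
\begin{proof}
Suppose $X(H)\not\simeq0$, and apply Lemma \ref{lem:box} with $N=M$. The group $\bar M$ is a $p$-group of order at most $c$, so $s\leq c$ and each $L_i=\langle z_i\rangle$ is central of order $p$. Choose $v_1,\dots,v_s\in\Hom(M,\F_p)$ linearly independent modulo $\Hom(\bar M,\F_p)$. Then $(v_1,\dots,v_s)$ maps $N'$ onto $\F_p^s$. Hence the homomorphisms $\rho_S(g)=\rho(g)\prod_{i\in S}z_i^{v_i(g)}$ are surjective and satisfy (a) and (b). Taking $N_1=1$ gives $X(M)\not\simeq0$.
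\end{proof}

\section{\bf Global representations of families of bounded rank}

In this short section we prove Theorem \ref{thmC}. The point is that the objects $\chi_{\up G}$ are compact in bounded rank.

\begin{proof}[Proof of Theorem \ref{thmC}]
Since $\dim e_{G,k}(H)\leq|G|^r$, the complex \eqref{eq:kos} is bounded. So $w_G$ and $\chi_{\up G}$ are compact. Let $\cL$ be a smashing ideal and let $\cL'$ be generated by the compact objects of $\cL$. We check the hypothesis of Proposition \ref{prop:recog}.

Let $X\in\cL$ and $\xi\in H_0(X)(G_0)$. Factor $\xi$ as $e_{G_0}\xrightarrow{f}C\to X$ with $f\in\mathfrak{I}(\cL)$. Choose $c\geq|G_0|$ such that $C$ is generated in order $\leq c$. Let $\bar H$ be the quotient of $H$ by the intersection of its normal subgroups of index at most $c$, so that $C(\bar H)=C(H)$. As $H$ is $r$-generated, there are only finitely many possibilities for $\bar H$. For each possibility $G$, put
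\[
\V_G=\{H\mid\bar H\text{ is a quotient of }G\},\qquad A_G=\up G\cap\V_G=\{H\mid\bar H\cong G\}.
\]
The set $A_G$ is constructible and $\chi_{A_G}$ is compact, because $\chi_{A_G}=\chi_{\up G}\otimes\bigotimes_{G'}w_{G'}$, where $G'$ runs over the possibilities that are not quotients of $G$.

Suppose that the subobject generated by $\xi$ is nonzero at some group of $A_G$. Then $f$ pulls back, along some surjection $G\to G_0$, to a cycle $\zeta\in C(G)$ that is not a boundary. Choose a chain map $\lambda\colon C(G)\to k$ with $\lambda(\zeta)=1$. For $H\in\V_G$ and $\pi\colon H\twoheadrightarrow G$, the map $\pi^*\colon C(G)\to C(H)$ is an isomorphism. Lemma \ref{lem:split} with $\lambda_\pi=\lambda(\pi^*)^{-1}$ shows that $\chi_{A_G}\in\cL$, hence $\chi_{A_G}\in\cL'$. So the subobject is supported on a finite union of constructible sets that are negligible for $\cL'$.
\end{proof}

\section{\bf Global representations of abelian families}

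We first give the simplest counterexample. We then show that it is the only obstruction among abelian families, which proves Theorem \ref{thmB}.

\subsection{A counterexample}

\begin{prop}\label{prop:tower}
Let $\V\subseteq\U$ be a subfamily, and let $G_0\twoheadleftarrow G_1\twoheadleftarrow\cdots$ be a tower in $\V$. Suppose that, for each $H\in\V$ and each $n$, the composites of the surjections $H\twoheadrightarrow G_{n+1}$ with the given map $G_{n+1}\to G_n$ all have the same kernel. Then
\[
\cL=\Loc{e_H,\ w_{G_n}\mid H\in\U\setminus\V,\ n\in\N}
\]
is a smashing ideal of $\D(\U)$.
\end{prop}
\begin{proof}
The right orthogonal of the $e_H$ with $H\notin\V$ is $i_*\D(\V)$. By adjunction we may therefore assume $\U=\V$. Write $w_n=w_{G_n}$. The common kernel defines a map $\chi_{\up G_{n+1}}\to e_{G_n,k}$ over $\one$. So the projection $w_{n+1}\to w_n$ factors through the compact object $C_n=\cone(e_{G_n,k}\to\one)$.

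Let $Y=\bigoplus_jY_j$ with $Y_j\in\cL^\perp$. The map $\iHom(w_n,Y)\to\iHom(w_{n+1},Y)$ factors through $\iHom(C_n,Y)=\bigoplus_j\iHom(C_n,Y_j)$, and hence through $\bigoplus_j\iHom(w_{n+1},Y_j)=0$. So this map is zero. After applying $\iHom(w_n,-)$ it is also an isomorphism, because $w_n\otimes w_{n+1}\to w_n\otimes w_n=w_n$ is one. Hence $\iHom(w_n,Y)=0$ for all $n$, that is, $Y\in\cL^\perp$.
\end{proof}

\begin{thm}\label{thm:abelian-fail}
If a family $\U$ contains $C_{p^m}\times C_p^{\,r}$ for all $m,r\geq0$, then the telescope conjecture fails for $\D(\U)$.
\end{thm}
\begin{proof}
These groups form the subfamily $\V$ of finite quotients of $M=\Z_p\times C_p^{\N}$. Put $G_n=C_{p^n}$. For $n\geq1$, any surjection $C_{p^m}\times C_p^{\,r}\to C_{p^{n+1}}$ followed by the projection to $C_{p^n}$ has kernel $p^nC_{p^m}\times C_p^{\,r}$. So Proposition \ref{prop:tower} gives a smashing ideal $\cL$. Its generators vanish at $M$, hence so does $\cL$. By Corollary \ref{cor:pgroup}, every compact object of $\cL$ vanishes on $\V$, and in particular at the trivial group. But $w_{C_p}\in\cL$ has value $k$ at the trivial group.
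\end{proof}

When $\U=\V$, this nonzero smashing ideal contains no nonzero compact object at all.

\subsection{Tame families}

Call a family of abelian groups \emph{tame} if for every prime $p$ it omits some group $C_{p^m}\times C_p^{\,r}$. For the rest of this section, $\U$ is tame.

\begin{nota}
We identify a finite abelian group $H$ with the array of numbers
\[
r_{p,i}(H)=\dim_{\F_p}p^{i-1}H/p^iH\qquad(p\text{ prime},\ i\geq1).
\]
Then $H$ is a quotient of $H'$ if and only if $H\leq H'$ entrywise. Let $\widehat\U$ be the closure of $\U$ in the compact space $\prod_{p,i}(\N\cup\{\infty\})$. It consists of the arrays $x$, non-increasing in $i$, such that every finite $H\leq x$ lies in $\U$. Its clopen subsets correspond to the constructible subsets of $\U$.

Write $x_p$ for the $p$-th row of $x$. Call $p$ \emph{wide} for $x$ if $x_{p,1}=\infty$. By tameness, $x_{p,i}=0$ for large $i$ when $p$ is wide. Let $j_p$ be the number of infinite entries of $x_p$. Let $F_p$ be the finitely generated $\Z_p$-module that has $r_{p,i}(F_p)=x_{p,i}$ for $i>j_p$ and no nonzero summand of exponent dividing $p^{j_p}$. Put
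\[
M_x=\prod_pM_{x,p},\qquad M_{x,p}=F_p\times(\Z/p^{j_p})^{\N}.
\]
The finite quotients of $M_x$ are the groups $H\leq x$, and they converge to $x$. In particular, $X(M_x)\simeq0$ if $\hsupp(X)$ misses a neighbourhood of $x$.

Write $y\preceq x$ if $y_p\leq x_p$ for the primes that are wide for $x$, and $y_p=x_p$ for all other primes. A subset $Z\subseteq\widehat\U$ is \emph{saturated} if $y\preceq x\in Z$ implies $y\in Z$. For a localizing ideal $\cL$, put
\[
Z(\cL)=\{x\in\widehat\U\mid\cL\text{ vanishes at }M_x\}.
\]
\end{nota}

For a finite group $F$, an automorphism of $F\times(\Z/d)^\N$ is \emph{finitary} if it is an automorphism of some $F\times(\Z/d)^s$ extended by the identity. These automorphisms form a locally finite group. By the uniqueness of projective covers over $\Z/d$, any two surjections from $(\Z/d)^\N$ onto the same finite group differ by a finitary automorphism.

\begin{prop}\label{prop:nbhd}
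Let $\cL$ be a smashing ideal. Then $Z(\cL)$ is closed, and every clopen set disjoint from $Z(\cL)$ is negligible.
\end{prop}
\begin{proof}
Let $x\notin Z(\cL)$. We find a clopen neighbourhood $A$ of $x$ with $\chi_A\in\cL$. Such an $A$ is disjoint from $Z(\cL)$, so the proposition then follows from compactness and Lemma \ref{lem:negl}(1).

Choose $X\in\cL$, a finite quotient $G_0$ of $M_x$, and a class in $H_0(X)(G_0)$ that is nonzero in $H_0(X(M_x))$. Factor this class through a map $f\colon e_{G_0}\to C$ in $\mathfrak{I}(\cL)$. Choose $n$ divisible by $|G_0|$ and by the orders of the groups occurring in $C$, so that $C(H)=C(H/nH)$ for all $H$. The group $M=M_x/nM_x$ has the form $G\times(\Z/d)^\N$, where $G$ is finite and $G/dG$ is projective over $\Z/d$. After enlarging $G$, the map $M\to G_0$ factors through the projection $\rho\colon M\to G$. Then $f$ pulls back to a cycle $\zeta\in C(G)$ that is nonzero in $H_0(C(M))$.

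Let $K$ be the group of finitary automorphisms $g$ of $M$ with $\rho g=\rho$. It fixes $\zeta$, so there is a chain map $\lambda\colon C(M)_K\to k$ with $\lambda(\zeta)=1$. Let $\V$ be the subfamily of those $H$ for which $\bar H=H/nH$ is a quotient of $M$. Then $A=\up G\cap\V$ defines a clopen neighbourhood of $x$.

Let $H\in\V$ and $\pi\colon H\twoheadrightarrow G$. Since $|d\bar H|\leq|dM|=|dG|$, the map $d\bar H\to dG$ is an isomorphism. So $\bar H\cong G\times_{G/dG}\bar H/d\bar H$. As $G/dG$ is projective, $\bar H\cong G\times N$ over $G$, with $dN=0$. The surjections $\alpha\colon M\to\bar H$ over $G$ are thus the maps
\[
(g,m)\mapsto(g,\beta g+\gamma m),\qquad\beta\colon G\to N,\quad\gamma\colon(\Z/d)^\N\twoheadrightarrow N.
\]
They form a single $K$-orbit. Indeed, $\beta$ factors through $G/dG$ and so lifts along $\gamma$ to some $(\Z/d)^s$. This allows us to make $\beta=0$, and any two choices of $\gamma$ differ by a finitary automorphism. Hence
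\[
\lambda_\pi\colon C(H)=C(\bar H)\xrightarrow{\alpha^*}C(M)\to C(M)_K\xrightarrow{\lambda}k
\]
does not depend on $\alpha$, and is therefore natural. Lemma \ref{lem:split} gives $\chi_A\in\cL$.
\end{proof}

We next show that $Z(\cL)$ is saturated. The first step is essentially the argument of \cite[Corollary 5.5]{Xu26} together with the injectivity of projective objects from \cite{PS22}. We include a direct proof.

\begin{lem}\label{lem:free}
Let $\mathcal{Z}_d$ be the family of finite $\Z/d$-modules. A smashing ideal $\cL$ of $\D(\mathcal{Z}_d)$ that vanishes at $M=(\Z/d)^\N$ is zero.
\end{lem}
\begin{proof}
Fix $G\in\mathcal{Z}_d$ and $\rho\colon M\twoheadrightarrow G$, and let $K$ be the group of finitary automorphisms fixing $\rho$. The exact functor $X\mapsto\Hom_k(X(M)_K,k)$ is represented by an injective object $I_G$, and $I_G\in\cL^\perp$. The space $I_G(H)$ consists of the functions on $\Epi(M,H)/K$.

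Sending $\alpha$ to the image of $(\rho,\alpha)$ identifies $\Epi(M,H)/K$ with the set of subgroups of $G\times H$ that project onto both factors. By Goursat's lemma, these correspond to pairs consisting of a subgroup $N\leq G$ and a surjection $H\to G/N$. Passing to the image under $G\times H'\twoheadrightarrow G\times H$ can only enlarge $N$. When $N$ is unchanged, the surjection $H'\to G/N$ is the composite through $H$. So the functions supported on the pairs with $|N|\leq t$ define a finite filtration of $I_G$, with quotients $\bigoplus_{|N|=t}e_{G/N}$.

By induction on $|G|$, every $e_G$ lies in $\cL^\perp$. As $\cL^\perp$ is localizing, it is the whole category, and $\cL=0$.
\end{proof}

\begin{lem}\label{lem:oneprime}
Let $p$ be wide for $x$, and let $\V$ be the family of finite quotients of $M_{x,p}$. A smashing ideal $\cL$ of $\D(\V)$ that vanishes at $M_{x,p}$ is zero.
\end{lem}
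\begin{proof}
Suppose $\cL\neq0$. Let $\V'$ be the family of quotients of the groups at which $\cL$ does not vanish. Since $\V$ has bounded exponent, $\widehat{\V'}$ has a largest point $y$ for the lexicographic order that compares the entries with the highest index $i$ first. Write $M_y=F\times(\Z/d)^\N$, where $F=F_p$ and $d=p^{j_p}$ are formed from $y$. By maximality, every $H\in\V'\cap\up F$ has $r_{p,i}(H)=y_{p,i}$ for $i>j_p$. Thus $H\cong F\times N$ with $N\in\mathcal{Z}_d$, and $H\leq y$. Since $F\in\V'$, the ideal $\cL$ is nonzero at one such group.

Consider $\Theta\colon\D(\V)\to\D(\mathcal{Z}_d)$ given by $\Theta X=X(F\times-)$. It preserves compact objects, because $\Theta e_G=\bigoplus e_{G_1}$, where the sum runs over the pairs $(\beta\colon F\to G,\ G_1\leq G)$ with $dG_1=0$ and $\beta(F)+G_1=G$. We have just seen that $\Theta\cL\neq0$. By Lemmas \ref{lem:push} and \ref{lem:free}, $\cL$ does not vanish at $M_y$.

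By Proposition \ref{prop:nbhd}, there is a finite $G$ with $F\leq G\leq y$ such that $\{H\mid G\leq H\leq y\}$ is negligible. The object $E=e_G\otimes\chi_{\V'}$ is supported on this set, so $E\in\cL$. For every $Y$, the complex $\Gamma Y$ is supported on $\V'$, whence
\[
\Hom(E,Y)=\Hom(E,\Gamma Y)=H_0(\Gamma Y)(G).
\]
This functor preserves coproducts, so $E$ is compact in $\D(\V)$. But $E$ vanishes at $M_{x,p}$ and $E(G)\neq0$, contradicting Corollary \ref{cor:pgroup}.
\end{proof}

\begin{prop}\label{prop:sat}
If $\cL$ is smashing, then $Z(\cL)$ is saturated.
\end{prop}
\begin{proof}
Let $y\preceq x\in Z(\cL)$. Changing the rows of $x$ into those of $y$ one at a time gives a sequence converging to $y$. As $Z(\cL)$ is closed, we may assume that $y$ differs from $x$ only at one wide prime $p$. Write $M_x=M_{x,p}\times M'$, and let $\V$ be as in Lemma \ref{lem:oneprime}.

If $y\notin Z(\cL)$, there are $X\in\cL$ and $H\in\V$ with a nonzero homology class in $X(H\times M')$. This class comes from $H\times G'$ for a finite quotient $G'$ of $M'$. For each wide prime $q\neq p$, the map $M'\to G'$ involves only finitely many coordinates of $(\Z/q^{j_q})^\N$. Let $K_q$ be the group of finitary automorphisms of the remaining coordinates, and put $K=\bigoplus_qK_q$. Then $K$ is locally finite and fixes the class. It has finitely many orbits on $\Epi(M',G)$ for every finite $G$, because each $F_q$ is finitely generated and a homomorphism on the remaining coordinates is determined up to $K_q$ by its image.

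Define $\Theta\colon\D(\U)\to\D(\V)$ by $\Theta Y=Y(-\times M')_K$. It is exact, preserves coproducts, and sends $e_G$ to a finite sum of copies of $e_{G_p}$, where $G_p$ is the $p$-part of $G$. So $\Loc{\Theta\cL}$ is smashing by Lemma \ref{lem:push}. It vanishes at $M_{x,p}$ since $x\in Z(\cL)$, but $(\Theta X)(H)\not\simeq0$. This contradicts Lemma \ref{lem:oneprime}.
\end{proof}

\begin{lem}\label{lem:sep}
Let $Z\subseteq\widehat\U$ be closed and saturated, and let $x\notin Z$. There is a compact $C$ with $C(M_x)\not\simeq0$ that is supported on a clopen set disjoint from $Z$.
\end{lem}
\begin{proof}
It suffices to find, for each $y\in Z$, a compact $C_y$ that is nonzero at $M_x$ and whose support misses a clopen neighbourhood of $y$. A suitable finite tensor product of the $C_y$ is then as required.

If $x\not\leq y$, take $C_y=e_G$ for a finite $G\leq x$ with $G\not\leq y$. Otherwise, since $x\not\preceq y$, there is a prime $p$ that is not wide for $y$ and a $p$-group $G\leq y$ with $G\not\leq x$. Put $s=|G|^{y_{p,1}}$. On the neighbourhood of $y$ defined by $H\geq G$ and $r_{p,1}(H)=y_{p,1}$, we have $1\leq\dim e_{G,k}(H)\leq s$. So we can take $C_y=\Kos_s(G)$.
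\end{proof}

\begin{thm}\label{thm:tame}
Let $\U$ be a tame family of abelian groups. Then $\D(\U)$ satisfies the telescope conjecture, and $\cL\mapsto Z(\cL)$ is a bijection
\[
\{\text{smashing ideals of }\D(\U)\}\simeq\{\text{closed saturated subsets of }\widehat\U\}.
\]
\end{thm}
\begin{proof}
For a closed saturated set $Z$, let $\cL_Z$ be generated by the compact objects that are supported on a clopen set disjoint from $Z$. By Lemma \ref{lem:sep}, $Z(\cL_Z)=Z$. Now let $\cL$ be smashing and put $Z=Z(\cL)$. By Propositions \ref{prop:nbhd} and \ref{prop:sat}, $Z$ is closed and saturated, $\cL_Z\subseteq\cL$, and every clopen set disjoint from $Z$ is negligible for $\cL_Z$. It remains to prove $\cL_Z=\cL$.

Let $X\in\cL$, and let $W\subseteq H_0(X)$ be generated by $\xi\in H_0(X)(G)$. By Proposition \ref{prop:recog} and the compactness of $Z$, it suffices to show that every $x\in Z$ has a clopen neighbourhood on which $W$ is zero. This is clear if $G\not\leq x$.

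If $G\leq x$, define $y\preceq x$ by replacing the row of $x$ at each wide prime by that of $G$. Then $y\in Z$, so $W(M_y)=0$. No prime is wide for $y$. Hence $\Epi(M_y,G)$ is finite, and the groups $M_y/nM_y$ are cofinal among the finite quotients of $M_y$. So there is a multiple $n$ of $|G|$ such that $\xi$ pulls back to zero along every surjection $M_y/nM_y\to G$. Consider the neighbourhood of $x$ defined by
\[
r_{p,i}(H)=x_{p,i}\quad\text{whenever $p^i\mid n$ and $p$ is not wide for $x$.}
\]
For $H$ in this neighbourhood, any surjection $H\to G$ factors through
\[
\prod_{p\text{ wide}}G_p\times\prod_{p\text{ not wide}}H_p/nH_p\cong M_y/nM_y.
\]
Thus $W(H)=0$.
\end{proof}

Theorems \ref{thm:abelian-fail} and \ref{thm:tame} together prove Theorem \ref{thmB}.

\begin{ex}
For $\mathfrak{C}^{\mathrm{pr}}$ and $\mathfrak{C}_p$ no prime is wide, so every closed subset of $\widehat\U$ is saturated. For $E_p$ we have $\widehat\U=\N\cup\{\infty\}$, and the closed saturated subsets are the finite subsets of $\N$ and the whole space. This recovers the smashing ideals found in \cite{Xu26}.
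\end{ex}

\section{\bf Global representations of nonabelian $p$-groups}

Throughout this section, $\U$ is a multiplicative global family containing a nonabelian $p$-group. We construct a complex $R$ that becomes small modulo the ideal it generates, and deduce that this ideal is smashing. The first lemma is a classical fact about varieties of groups.

\begin{lem}\label{lem:heis}
The unitriangular group $\mathrm{UT}_3(\F_p)$ lies in $\U$.
\end{lem}
\begin{proof}
Let $P_0\in\U$ be a nonabelian $p$-group. The group $F$ that is free on $x,y$ in the variety generated by $P_0$ is a subgroup of a finite power of $P_0$, so $F\in\U$. In $\bar F=F/[F',F](F')^p$, the commutator $[x,y]$ is central of order $p$, and $x^p,y^p$ are central. If $[x,y]=x^{pa}y^{pb}$, then the endomorphisms killing $y$ or $x$ give $x^{pa}=y^{pb}=1$, a contradiction. So $\bar F/\langle x^p,y^p\rangle$ is nonabelian, and it is isomorphic to $\mathrm{UT}_3(\F_p)$.
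\end{proof}

Let $P\in\U$ be the central product of two copies of $\mathrm{UT}_3(\F_p)$. It has order $p^5$ and is generated by elements $\alpha,\beta,\alpha',\beta'$ of order $p$. Here $[\alpha,\beta]=[\alpha',\beta']=z$, the other pairs of generators commute, and $\langle z\rangle$ is both the centre and the Frattini subgroup.

\begin{cons}
For $H\in\U$, put $V_H=\Hom(H,\F_p)$. This group acts on $\Epi(H,P)$ by $\pi_v(h)=\pi(h)z^{v(h)}$. Let $B(H)$ be the set of orbits of $\Aut(P)$ on $\Epi(H,P)$, so that $k[B]=e_{P,k}$. Let $S(H)$ be the set of orbits of $V_H\rtimes\Aut(P)$. An element $s\in S(H)$ represented by $\pi$ determines the subspace $U(s)=\pi^*V_P$ of $V_H$. Define
\begin{align*}
T&=\{(s,s')\in S^2\mid s\neq s',\ U(s)\cap U(s')\neq0\},\\
T_1&=\{(s,s',s'')\in S^3\mid(s,s'),(s',s'')\in T,\ s\neq s''\}.
\end{align*}
The functors $V$, $B$ and $S$ have injective transition maps. For $S$, note that if $\pi$ and $\pi_v$ both factor through a quotient of $H$, then so does $v$. Hence the conditions defining $T$ and $T_1$ are both preserved and reflected by the transition maps.

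Let $\tilde T\subseteq B^2$ be the preimage of $T$, and put $F=k[\tilde T]$. It follows that $F$ is a summand of $e_{P,k}^{\otimes2}$, hence compact, and that $k[T_1]$ is a summand of $k[T]^{\otimes2}$. Define $J$ by the exact sequence
\begin{equation}\label{eq:J}
0\to J\to F\to k[T]\to0.
\end{equation}

Averaging over a subspace $U\subseteq V_H$ commutes with $\Aut(P)$, so it defines an operator on $k[B(H)]$. Applying it independently in the two coordinates gives an operator $\epsilon_U$ on $F(H)$ that covers the identity of $k[T(H)]$. We have $\epsilon_U\epsilon_{U'}=\epsilon_{U+U'}$, and $\epsilon_{V_H}$ kills $J(H)$. Define a natural map
\begin{gather*}
\partial\colon k[T_1]\otimes F\to k[T]\otimes F,\\
[s,s',s'']\otimes y\mapsto[s',s'']\otimes\epsilon_{U(s)}y-[s,s']\otimes y.
\end{gather*}
Let $\tilde Q$ be its cone, and let $R\subseteq\tilde Q$ be the subcomplex obtained by replacing $F$ by $J$. Let $Q$ be the cone of the map $k[T_1]\to k[T]$ given by $[s,s',s'']\mapsto[s',s'']-[s,s']$. Then there is an exact sequence of complexes
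\begin{equation}\label{eq:R}
0\to R\to\tilde Q\to Q\otimes k[T]\to0.
\end{equation}
\end{cons}

The next proof uses tensor nilpotence as in Mathew's theory of descendable algebras \cite{Mat16}.

\begin{prop}\label{prop:Rsmash}
The ideal $\cL=\Loc{R}$ is smashing.
\end{prop}
\begin{proof}
Call $X$ \emph{small} if $\bigoplus_j\iHom(X,Y_j)\to\iHom(X,\bigoplus_jY_j)$ is an isomorphism whenever all $Y_j$ lie in $\cL^\perp$. The small objects form a thick subcategory containing the compact objects. They are closed under tensor products, because $\iHom(X,-)$ preserves $\cL^\perp$. We will show that $k[T]$ is small. Then $J$, $k[T_1]$ and $R$ are small, so $\iHom(R,\bigoplus_jY_j)=0$, as required.

Let $\D_T$ be the derived category of functors on the category of pairs $(H,t)$ with $t\in T(H)$, and let $\odot$ be its pointwise tensor product. Summing over $t$ gives an exact functor $\Pi\colon\D_T\to\D(\U)$. Since $T$ has injective transition maps, $\Pi(X\odot X')$ is a summand of $\Pi X\otimes\Pi X'$. So $\cL_T=\Pi^{-1}\cL$ is an ideal of $\D_T$. The sequences \eqref{eq:J} and \eqref{eq:R} lift to $\D_T$, where in \eqref{eq:R} the index $t$ comes from the second tensor factor. The object $k[T]$ lifts to the unit. We omit $\Pi$ from the notation.

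Let $\theta\colon k[T]\to\Sigma J$ be the connecting map of \eqref{eq:J} in $\D_T$. The diagonal of $\tilde T$ splits $F\odot F\to F$, so $\theta\odot F=0$. Both terms of $\tilde Q$ have the form $X\odot F$, so $\theta$ annihilates them. Therefore $\theta^{\odot2}\odot\tilde Q=0$. The unit $k[T]$ is a retract of $Q\otimes k[T]$, by the diagonal $[t]\mapsto[t]\otimes[t]$ and the augmentation $Q\to\one$. By \eqref{eq:R}, it is a retract of $\tilde Q$ in $\D_T/\cL_T$. Hence
\begin{equation}\label{eq:nil}
\theta^{\odot2}\text{ factors through an object of }\cL_T.
\end{equation}

Write $J^n=J^{\odot n}$. Splicing the sequences $0\to J^{n+1}\to J^n\odot F\to J^n\to0$ gives a resolution of $k[T]$ with terms $J^n\odot F$. Since $J\odot F$ is a summand of $F\odot F$, these terms are summands of tensor powers of $F$, and so are compact in $\D(\U)$. The brutal truncations $A_n$ of the resolution are therefore compact. They satisfy $k[T]=\operatorname{hocolim}A_n$ and fit into compatible triangles
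\[
A_n\to k[T]\to\Sigma^nJ^n.
\]
Up to sign and symmetry, the transition map $\Sigma^nJ^n\to\Sigma^{n+2}J^{n+2}$ is $\Sigma^nJ^n\odot\theta^{\odot2}$. By \eqref{eq:nil}, it factors through an object of $\cL$.

Now let $C$ be compact and $Y=\bigoplus_jY_j$ with $Y_j\in\cL^\perp$. In the tower of groups $\bigoplus_j\Hom^*(\Sigma^nJ^n\otimes C,Y_j)$, the composite of any two consecutive maps is zero. So the maps
\[
\bigoplus_j\Hom^*(k[T]\otimes C,Y_j)\to\bigoplus_j\Hom^*(A_n\otimes C,Y_j)=\Hom^*(A_n\otimes C,Y)
\]
form a pro-isomorphism from a constant tower. By the Milnor sequence, the left side is isomorphic to $\Hom^*(k[T]\otimes C,Y)$. Thus $k[T]$ is small.
\end{proof}

For $n\geq4$, let $G_n\in\U$ be the subgroup of $P^{\Z/n}$ generated by the following elements, for $i\in\Z/n$. The element $a_i$ has $\alpha$ in coordinate $i$ and $\alpha'$ in coordinate $i-1$. The elements $b_i$ and $c_i$ have $\beta$ and $\beta'$, respectively, in coordinate $i$. All other coordinates are trivial. Write $z_i$ for $z$ in coordinate $i$. Then
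\[
[a_i,b_i]=[a_{i+1},c_i]=z_i,
\]
and all other pairs of generators commute. The space $V_{G_n}$ has the dual basis $a_i^*,b_i^*,c_i^*$. Let $s_i\in S(G_n)$ be the class of the $i$-th projection $\pi_i$, so that $U(s_i)=\langle a_i^*,a_{i+1}^*,b_i^*,c_i^*\rangle$.

\begin{lem}\label{lem:cycle}
We have $S(G_n)=\{s_i\mid i\in\Z/n\}$, and $R(G_n)\simeq0$.
\end{lem}
\begin{proof}
Let $\pi\colon G_n\twoheadrightarrow P$, and write $\pi(z_i)=z^{\lambda_i}$. The commutator form of $P$, which has rank $4$, pulls back to
\[
\sum_ia_i^*\wedge(\lambda_ib_i^*+\lambda_{i-1}c_{i-1}^*).
\]
The rank of this form is twice the number of $i$ with $(\lambda_{i-1},\lambda_i)\neq(0,0)$. So exactly one $\lambda_i$ is nonzero, and $\pi$ factors through
\[
G_n/\langle z_j\mid j\neq i\rangle\cong P\times C_p^{\,3n-4},
\]
on which $\pi_i$ is the first projection. The map $\pi$ sends the second factor into $\langle z\rangle$, and hence restricts to an automorphism of the first. Thus $\pi$ represents $s_i$.

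It follows that $T(G_n)$ is the set of oriented edges of an $n$-cycle, and that $(s,s',s'')\mapsto(s,s')$ is a bijection $T_1(G_n)\to T(G_n)$. Under this bijection the differential of $R(G_n)$ is $\sigma-1$, where $\sigma$ moves an edge $(s,s')$ one step forward and applies $\epsilon_{U(s)}$. The $U(s_i)$ span $V_{G_n}$, so $\sigma^n=1\otimes\epsilon_{V_{G_n}}$. This is zero on $k[T]\otimes J$, and so $\sigma-1$ is invertible.
\end{proof}

\begin{thm}\label{thm:pgroups}
If a multiplicative global family $\U$ contains a nonabelian $p$-group, then the telescope conjecture fails for $\D(\U)$.
\end{thm}
\begin{proof}
The smashing ideal $\cL=\Loc R$ vanishes at every $G_n$ by Lemma \ref{lem:cycle}. The image $G$ of $(\pi_0,\pi_1)\colon G_n\to P^2$ does not depend on $n$, and $\dim V_{G_n}=3n$. By Corollary \ref{cor:pgroup}, every compact object of $\cL$ vanishes at $G$.

On the other hand, $S(G)=\{s_0,s_1\}$, because $S(G)\subseteq S(G_n)$ and $b_i^*\notin V_G$ for $i\neq0,1$. So $T_1(G)$ is empty and $T(G)$ is not. Moreover $J(G)\neq0$, since twisting $\pi_0$ by $b_1^*$ changes its kernel. Hence $R(G)\not\simeq0$, and $\cL$ is not compactly generated.
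\end{proof}

\section{\bf Global representations of non-nilpotent groups}

In this section, $\U$ is a multiplicative global family containing a non-nilpotent group. We construct a tower to which Proposition \ref{prop:tower} applies, and then finish the proof of Theorem \ref{thmA}.

Take a non-nilpotent group of least order in $\U$. Its proper subgroups and proper quotients are nilpotent, so its centre and Frattini subgroup are trivial. By Schmidt's theorem \cite[9.1.9]{Rob96}, it is the semidirect product of a normal $q$-group with a cyclic $p$-group, for primes $p\neq q$. The $q$-group is elementary abelian because the Frattini subgroup is trivial. The cyclic group has order $p$ because its proper subgroups are central, and by minimality it acts irreducibly. So $\U$ contains $\F\rtimes C_p$, where $\F=\F_q(\omega)$ and a generator of $C_p$ acts by a primitive $p$-th root of unity $\omega$.

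\begin{cons}
Consider the graph consisting of a triangle with vertices $a,b,x_0$, together with vertices $x_{n,t}$ for $n\geq1$ and $t\in\N$. Put $x_n=x_{n,0}$, and join $x_{n,t}$ to $x_{n-1}$. Let $E^*$ be the $\F_p$-vector space with the vertices as a basis, and let $E$ be its profinite dual. We call the following pairwise non-proportional vectors of $E^*$ \emph{marks}.
\begin{itemize}
\item The marks of level $0$ are $a$, $b$, $x_0$, $a-b$, $a-x_0$ and $b-x_0$.
\item The marks of level $n\geq1$ are $x_{n,t}$ and $x_{n,t}-x_{n-1}$. These two form the $t$-th \emph{pair} of level $n$.
\end{itemize}
The \emph{spine} consists of the marks of level $0$ and the $0$-th pair of each positive level.

A \emph{triple} is a linearly dependent set of three marks. The marks correspond to the edges of the cone on the graph, and the triples to its triangles. So there are four triples within level $0$, and the other triples are the sets $\{x_{n-1},\,x_{n,t},\,x_{n,t}-x_{n-1}\}$.

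For $0\neq\psi\in E^*$, let $\F(\psi)$ be the simple $\F_q[E]$-module $\F$ on which $g\in E$ acts by $\omega^{\psi(g)}$. Distinct marks give non-isomorphic modules, since their kernels differ. For a function $m$ from marks to $\N\cup\{\infty\}$, put
\[
M_m=\Big(\prod_\psi\F(\psi)^{m(\psi)}\Big)\rtimes E,
\]
where the exponent $\infty$ means a countable product. This is a closed subgroup of a product of copies of $\F\rtimes C_p$, so it is pro-$\U$.

Let $\mu$ take the value $n+1$ on the spine marks of level $n$, and $\infty$ on all other marks. Let $G_n$ be the finite quotient of $M_\mu$ obtained by keeping only the factors at the spine marks of level $\leq n$, and replacing $E$ by the dual of $\langle a,b,x_0,\dots,x_n\rangle$. The group $G_n$ has trivial centre, and the $G_n$ form a tower.
\end{cons}

\begin{lem}\label{lem:pin}
For every surjection $\pi\colon M_\mu\to G_{n+1}$, the composite $\pi'\colon M_\mu\to G_n$ has the same kernel as the standard projection.
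\end{lem}
\begin{proof}
The map $\pi$ induces an injection $\pi^*\colon\langle a,b,x_0,\dots,x_{n+1}\rangle\to E^*$ on $\Hom(-,\F_p)$, and a surjection on the normal Sylow $q$-subgroups. So for each spine mark $\psi$ of level $\leq n+1$, the module $\F(\pi^*\psi)$ occurs in $M_\mu$. Thus $\pi^*\psi$ is proportional to a unique mark $\sigma(\psi)$. The map $\sigma$ is injective and takes triples to triples.

The triples of level $0$ are the only ones all of whose members lie in at least two triples. So $\sigma$ permutes the marks of level $0$. It fixes $x_0$, which is the only one of them that lies in three triples.

Let $1\leq i\leq n$, and suppose that $\sigma$ permutes the spine marks of level $<i$ and fixes $x_{i-1}$. The triple $\{x_{i-1},x_i,x_i-x_{i-1}\}$ must then go to $x_{i-1}$ together with a pair of level $i$. The mark $x_i$ lies in two triples of the domain of $\sigma$, and it is the only mark of level $i$ that lies in more than one triple. So $\sigma(x_i)=x_i$, and $\sigma$ preserves the $0$-th pair of level $i$. By induction, $\sigma$ permutes the spine marks of level $\leq n$.

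Hence $\pi'$ kills the factors $\F(\psi)$ at all other marks. Modulo these factors, the kernel of the standard projection is central. As $G_n$ has trivial centre, $\pi'$ kills this kernel too. The two kernels have the same index, so they are equal.
\end{proof}

\begin{lem}\label{lem:mult}
Let $X$ be a perfect complex generated in order $\leq c$. Let $\Omega$ be a set of marks on which $m$ vanishes, and suppose that $X(M_m)\not\simeq0$. Then there is a finite subset $A\subseteq\Omega$ such that $X(M_{m+m'})\not\simeq0$ for every $m'$ that is supported on $\Omega$ and satisfies $m'\geq2c$ on $A$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:box} to $N_0=N=\prod_{\psi\in\Omega}\F(\psi)^\N$ and $M=N\rtimes M_m$. Let $A$ be the set of marks occurring in the module $N/N'$. The $L_i$ are the simple submodules of $N/N'$, and $s\leq c$. Choose module maps $\phi_i\colon N\to L_i$ such that
\[
(\rho,\phi_1,\dots,\phi_s)\colon N\to N/N'\times L_1\times\dots\times L_s
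\]
is surjective. Let $\rho_S$ be $\rho+\sum_{i\in S}\phi_i$ on $N$ and the identity on $M_m$. These maps are surjective and satisfy (a) and (b). The displayed target involves only marks in $A$, each with multiplicity at most $2c$. So for $m'$ as in the statement, the displayed map factors through a quotient $N/N_1\cong\prod_\psi\F(\psi)^{m'(\psi)}$. Then $M/N_1\cong M_{m+m'}$, and Lemma \ref{lem:box} gives the claim.
\end{proof}

\begin{thm}\label{thm:nonnil}
If a multiplicative global family $\U$ contains a non-nilpotent group, then the telescope conjecture fails for $\D(\U)$.
\end{thm}
\begin{proof}
Let $\V$ be the family of finite quotients of $M_\mu$. By Lemma \ref{lem:pin}, Proposition \ref{prop:tower} applies to $\V$ and the tower $(G_n)$. Let $\cL$ be the resulting smashing ideal. For $n\leq\infty$, say that $m$ has \emph{depth $n$} if it agrees with $\mu$ on the spine marks of level $\leq n$ and vanishes on all marks of level $>n$. If $m$ has depth $\infty$, then $M_m$ is a quotient of $M_\mu$ that surjects onto every $G_n$. So $\cL$ vanishes at $M_m$.

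Let $X\in\cL$ be a perfect complex generated in order $\leq c$. We show that $X(M_m)\simeq0$ for every $m$ of finite depth $n$.

First let $n\geq2c$, and suppose $X(M_m)\not\simeq0$. Apply Lemma \ref{lem:mult} to the set $\Omega$ of spine marks of level $>n$, with $m'=\mu|_\Omega$. We get $X(M_{m+m'})\not\simeq0$. This is impossible, since $m+m'$ has depth $\infty$.

Now assume the claim for depth $n+1$, and suppose $X(M_m)\not\simeq0$ with $m$ of depth $n$. Apply Lemma \ref{lem:mult} to the set $\Omega$ of all marks of level $n+1$. Choose $t$ such that the $t$-th pair is disjoint from the finite set $A$. Let $m'$ be $2c$ on $A$, be $n+2$ on the $t$-th pair, and be zero elsewhere. Then $X(M_{m+m'})\not\simeq0$. Exchanging the basis vectors $x_{n+1,t}$ and $x_{n+1,0}$ permutes the marks of level $\leq n+1$. So $M_{m+m'}\cong M_{m''}$ for some $m''$ of depth $n+1$, a contradiction. The claim follows by descending induction.

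In particular, all compact objects of $\cL$ vanish at $M_{m_0}$, where $m_0$ is the function of depth $0$. This group does not surject onto $G_1$, because it involves only six of the modules $\F(\psi)$. So $w_{G_1}\in\cL$ does not vanish at $M_{m_0}$, and $\cL$ is not compactly generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
A nonabelian finite group is either non-nilpotent or has a nonabelian Sylow subgroup. So if $\U$ contains one, the conjecture fails by Theorem \ref{thm:nonnil} or Theorem \ref{thm:pgroups}. If $\U$ consists of abelian groups, then, being multiplicative, it is tame exactly when its $p$-groups have bounded exponent for every $p$. Now apply Theorem \ref{thmB}.
\end{proof}

Our results do not give a criterion for families that are at once nonabelian, of unbounded rank, and not multiplicative global. This leaves the following problem.

\begin{quest}
Is there a group-theoretic characterization of all families $\U$ for which $\D(\U)$ satisfies the telescope conjecture?
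\end{quest}

\end{document}
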